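\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\bG}{\mathbf G}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\si}{\sigma}
\newcommand{\var}{\varepsilon}
\newcommand{\St}{{\rm St}}
\newcommand{\sym}{S^{\bullet}(V)}
\newcommand{\wedg}{\wedge^{\bullet}(V)}
\newcommand{\cH}{\mathcal H}
\newcommand{\hZ}{\widehat Z}
\newcommand{\hL}{\widehat L}
\newcommand{\hQ}{\widehat Q}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

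\begin{document}

\title[The symmetric algebra and the finite classical groups]
{The symmetric algebra as a module for the finite classical groups:
multiplicities and first occurrences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be the natural module of a finite classical group in its
defining characteristic $p$. For the unitary, symplectic and
orthogonal groups and for every $p$, we give a product formula for
the graded multiplicity of the Steinberg module in $\sym$, and closed
formulas for the simple modules around it. This answers a question of
Wan and Wang. Our formula also covers the simple modules of generic
highest weight, which in fixed rank are all but a proportion
$O(1/p)$. For $GL_n(q)$ we deduce an elementary expression for the
first degree in which almost every simple module occurs as a
composition factor.
\end{abstract}

\maketitle

\section{Introduction}

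Let $G$ be a finite classical group over the field with $q=p^r$
elements, and let $V$ be its natural module over an algebraically
closed field $\F$ of characteristic $p$. To each simple $\F G$-module
$L$ one attaches the series
$$
H_L(t)=\sum_{d\ge0}[S^d(V):L]\,t^d .
$$
These series play the role of the fake degrees of a Weyl group. Two
basic problems are to compute $H_L(t)$, and to find the least $d$
with $[S^d(V):L]\neq0$. The second is known as the \emph{first
occurrence problem}. For $GL_n(p)$ both arise in topology, where they
concern the Poincar\'e series and the connectivity of the stable
summands of classifying spaces of tori and of elementary abelian
groups \cite{MP,HK}.

For $G=GL_n(q)$, the series of the Steinberg module $\St$ and of its
twists was found by Mitchell and Priddy, Kuhn and Mitchell, and Wan
and Wang \cite{MP,Mi,KM,WW1}. Carlisle and Walker \cite{CW} treated
the nearest neighbors of $\St$ for $q=p$. Wan and Wang \cite{WW2}
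passed to the algebraic group by means of \cite{BNP} and obtained a
formula for a larger family around $\St$ when $p>n$. They asked for
the multiplicity of $\St$, or of the simple modules around it, for
the other classical groups.

The first occurrence problem for $GL_n(2)$ was solved by Carlisle and
Kuhn \cite{CK}; see also \cite{FS}. For odd $p$, the cases $n=2,3$
are studied in \cite{Gl,DW}. In general rank the answer is known for
the $T$-regular weights \cite{CK,MW}, which for large $p$ make up
about $1/n!$ of all restricted weights. As far as we know, no formula
was available for most of the others. (The first occurrence as a
\emph{submodule} is a different problem, solved in \cite{MT}.)

This paper has two main goals. The first is to answer the question of
Wan and Wang, for all classical types and all $q$. The Steinberg
multiplicity turns out to be a product in every case
(Theorem~\ref{thm:St}). For instance, for $Sp_{2n}(q)$ it is
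$$
H_{\St}(t)=\prod_{i=1}^n\frac{t^{q^i-1}}{(1-t^{q^i-1})(1-t^{q^i+1})}.
$$
Theorem~\ref{thm:near} gives closed formulas for the simple modules
around $\St$, with no condition on $p$. The same formula holds far
from the Steinberg weight: it computes $H_L(t)$ in terms of
decomposition numbers of the Frobenius kernel whenever the highest
weight of $L$ is generic (Theorem~\ref{thm:generic}). In fixed rank
this covers all but a proportion $O(1/p)$ of the simple modules.

The second goal is to solve the first occurrence problem for almost
all simple $GL_n(q)$-modules (Theorem~\ref{thm:first}). Here the
decomposition numbers drop out, and the answer is elementary. We
state it now for $q=p$. Let $\la$ be a $p$-restricted weight with
$0\le\la_n\le p-2$. Let $c_i\in\{0,\ldots,p-1\}$ be the residue of
$\la_i+n-i$, and put $M_i=\min(c_i,\ldots,c_n)$. Suppose that any two
of $0,c_1,\ldots,c_n$ are more than $n$ apart modulo $p$. Then
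$L(\la)$ first occurs in $\sym$ in degree
\begin{equation}\label{eq:intro}
d(\la)=\la_n+\sum_{i=1}^{n-1}
\Big(p^i-1+p^{n-1-i}\big(\la_i+(p-1)(M_i-n+i)\big)\Big).
\end{equation}
Such weights exist once $p\ge(n+1)^2$. We do not settle the problem
for the remaining weights.

Here is an outline of the method. As in \cite{WW2}, we begin by
writing a multiplicity for the finite group as an infinite sum over
dominant weights. We do this on the level of characters, in the
manner of Chastkofsky \cite{Ch} and Jantzen \cite{J1}, so that
twisted groups are included. For the natural module each term of the
sum is a determinant, or the mean of two. The key observation is that
the Frobenius map expands every coordinate, and this makes the upper
triangle of each matrix have rank one. The determinant therefore
factors, and the sum becomes a product of geometric series. The
expansion persists after a shift by any weight whose coordinates
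avoid a few residue classes, which is why generic modules can be
reached. For $GL_n(q)$ the resulting formula has no signs, so the
first occurrence is the minimum of an explicit function on the
weights of a projective module. We find this minimum using strong
linkage and a sequence of wall crossings.

Section~\ref{sec:prelim} sets up the notation and the passage to the
algebraic group. In Section~\ref{sec:St} we prove the main summation
formula and derive the Steinberg multiplicities. The other simple
modules are treated in Section~\ref{sec:comp}, and first occurrences
in Section~\ref{sec:first}, which ends with some open problems.


\section{The preliminaries}\label{sec:prelim}

\subsection{Finite classical groups and algebraic groups}

Throughout, $G=\bG^F$ is one of the groups
$$
GL_n(q),\quad GU_n(q),\quad Sp_{2n}(q),\quad Spin_{2n+1}(q),\quad
Spin^{\epsilon}_{2n}(q)\ \ (\epsilon=\pm1),
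$$
with $n\ge2$, and $n\ge3$ in the last case. Here $\bG$ is the
corresponding algebraic group over $\F$ and $F$ is a Frobenius map.
The natural module $V$ has dimension $n,n,2n,2n+1,2n$ respectively.
The spin groups act on $V$ through $\Omega_{2n+1}(q)$ and
$\Omega_{2n}^\epsilon(q)$, so our results apply to these groups.

Let $T$ be the standard maximal torus, $W$ the Weyl group, $\Phi$ the
root system, $\alpha_0^\vee$ the highest coroot and $h$ the Coxeter
number. The weight lattice $X$ is $\Z^n=\bigoplus_i\Z\var_i$ in the
first three cases, where we put $\delta=1$. It is
$\Z^n\cup(\Z+\frac12)^n$ for the spin groups, where we put
$\delta=\frac12$. The map $F$ acts on $X$ as multiplication by $q$,
except that
$$
Fl=-q(l_n,\ldots,l_1)\ \text{ for }GU_n(q),\qquad
Fl=q(l_1,\ldots,l_{n-1},\epsilon l_n)\ \text{ for }Spin_{2n}^\epsilon(q).
$$
Let $\rho=(n-1,\ldots,1,0)$ if $\bG=GL_n$, and let $\rho$ be the half
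sum of the positive roots otherwise. Write $X^+$ for the dominant
weights, $X^0$ for the weights orthogonal to all coroots, and $X_r$
for the $\la\in X^+$ with $\langle\la,\alpha^\vee\rangle<q$ for all
simple roots $\alpha$.

The simple $G$-modules are the restrictions of the simple
$\bG$-modules $L(\la)$ with $\la\in X_r$. Two of them are isomorphic
exactly when their highest weights differ by an element of
$(F-1)X^0$ (cf.\ \cite{Hu}). The Steinberg module is $\St=L(\si)$,
where
$$
\si=F\rho-\rho .
$$

An element $f=\sum_\nu f_\nu e^\nu$ of $\Z[X]^W$ defines a virtual
Brauer character of $G$. We extend it to $G$ by evaluating at
semisimple parts, and we call $\nu$ a weight of $f$ if $f_\nu\ne0$.
Using the usual scalar product of class functions, set
$$
\cH(f)=\sum_{d\ge0}\big\langle \St\cdot f,\ \ch S^d(V)\big\rangle\,t^d .
$$
If $f=\ch N^*$ for a $\bG$-module $N$, then $\cH(f)$ is the graded
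multiplicity of $\St$ in $\sym\otimes N$. If $\St\cdot f$ is the
character of the projective cover of $L$, then $\cH(f)=H_L(t)$.

\subsection{Relating $G$ to $\bG$}

The next formula is a character version of the one used in
\cite{WW2}; compare \cite{Ch,J1}.

\begin{prop}\label{prop:sum}
For $f,\varphi\in\Z[X]^W$ we have
$\langle\St\cdot f,\varphi\rangle=\sum_{l\in\rho+X^+}B(l)$, where
$$
B(l)=\sum_\nu f_\nu\sum_{w\in W}\sgn(w)\,\varphi_{\nu+Fl-wl}.
$$
The function $B$ on $X$ is $W$-invariant and has finite support.
\end{prop}

\begin{proof}
We use two facts on Deligne--Lusztig characters (see \cite[\S7]{DL},
\cite[\S7.6]{Ca}). First, $\St=|W|^{-1}\sum_w\sgn(w)R_{T_w}(1)$.
Second, $\langle R_{T_w}(1),\psi\rangle=\langle1,\psi\rangle_{T_w^F}$
for every class function $\psi$ which depends only on semisimple
parts. The character group of $T_w^F$ is $X/(F-w)X$, and $F-w$ is
injective on $X$. Hence $B$ has finite support and
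$$
\langle\St\cdot f,\varphi\rangle
=\frac1{|W|}\sum_w\sgn(w)\langle f,\varphi\rangle_{T_w^F}
=\frac1{|W|}\sum_{l\in X}B(l).
$$
For $x\in W$ we have $Fx=x'F$ with $x'\in W$ of the same sign as $x$.
As $f$ and $\varphi$ are $W$-invariant, this gives $B(xl)=B(l)$.
Finally, $B(l)=0$ if $l$ is fixed by a reflection, and every other
orbit is free and meets $\rho+X^+$ once.
\end{proof}

\subsection{The projective covers}

Let $\bG_r$ be the $r$th Frobenius kernel. For $\ka\in X$, let
$\hZ(\ka)$ be the baby Verma module for $\bG_rT$ of highest weight
$\ka$, let $\hL(\ka)$ be its simple head, and let $\hQ(\ka)$ be the
projective cover of $\hL(\ka)$. Note that
$\ch\hZ(\si+\nu)=e^\nu\ch L(\si)$. For $\la\in X_r$ put
\begin{equation}\label{eq:f}
f_\la=\sum_{\nu\in X}\,[\hZ(\si+\nu):\hL(\la)]\,e^\nu .
\end{equation}
The following facts hold for all $p$ \cite[II.9, II.11]{J2}. Below,
$\uparrow$ denotes the strong linkage order.

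\begin{enumerate}
\item[(P1)] One has
$\ch\hQ(\ka)=\sum_{\eta}[\hZ(\eta):\hL(\ka)]\ch\hZ(\eta)$. For
$\la\in X_r$ this equals $f_\la\ch L(\si)$, and $f_\la$ is
$W$-invariant.
\item[(P2)] If $[\hZ(\eta):\hL(\ka)]\ne0$, then $\ka\uparrow\eta$.
\item[(P3)] For $x$ in the affine Weyl group, the number
$[\hZ(x\cdot\ka):\hL(\ka)]$ is constant as $\ka$ ranges over the
weights in an open alcove. It equals $1$ if $x\cdot\ka$ is the
reflection of $\ka$ in an upper wall of its alcove.
\item[(P4)] Let $0<s<r$, $\la'\in X_s$ and $\la''\in X_{r-s}$. Then
$\ch\hQ(\la'+p^s\la'')$ is the product of the character of
$\hQ(\la')$ for $\bG_sT$ and the $s$th Frobenius twist of the
character of $\hQ(\la'')$ for $\bG_{r-s}T$.
\end{enumerate}

By (P1) and (P2), every $W$-conjugate of a weight $\nu$ of $f_\la$
lies above the antidominant weight $\la-\si$, whose coefficient is
$1$. Since $wF\rho-F\rho\in q\Z\Phi$ for $w\in W$, we obtain
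\begin{equation}\label{eq:support}
\nu\in\mathrm{conv}\,W(\la-\si)
\qquad\text{and}\qquad \nu\in W(\la-\si)+p\Z\Phi .
\end{equation}

\begin{lem}\label{lem:PIM}
Let $\la\in X_r$ satisfy one of the following conditions:
\begin{enumerate}
\item[(a)] $\langle\si-\la,\alpha_0^\vee\rangle<q-1$;
\item[(b)] $\dist(\langle\la+\rho,\alpha^\vee\rangle,p\Z)>h$ for all
$\alpha\in\Phi$.
\end{enumerate}
Then $\St\cdot f_\la$ is the character of the projective cover of the
$G$-module $L(\la)$. In particular $H_{L(\la)}(t)=\cH(f_\la)$.
\end{lem}

This is essentially due to Chastkofsky and Jantzen \cite{Ch,J1},
following Ballard \cite{Ba}. We include a proof which covers all our
groups.

\begin{proof}
Let $\la'\in X_r$. We must show that
$\langle\St\cdot f_\la,\ch L(\la')\rangle$ is $1$ if
$L(\la')\cong L(\la)$ over $G$, and $0$ otherwise. Put
$A(l)=\sum_w\sgn(w)e^{wl}$, and let $\chi(\ga)=A(\ga+\rho)/A(\rho)$
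be the character of the induced module $\nabla(\ga)$. A superscript
$F$ denotes the substitution $e^\eta\mapsto e^{F\eta}$.

Consider the term $B(l)$ of Proposition~\ref{prop:sum}, with
$l=\ga+\rho$. Set $\psi=\ch L(\la')\,\chi(\ga)$ and write
$\psi A(\rho)=\sum_ab_ae^a$, so that
$B(l)=\sum_\nu(f_\la)_\nu\,b_{\nu+Fl}$. Multiplying by
$\ch L(\si)=A(\rho)^F/A(\rho)$ gives
$\psi A(\rho)^F=\sum_ab_a\ch\hZ(\si+a)$. By \eqref{eq:f}, $B(l)$ is
therefore the multiplicity of $\hL(\la+Fl)$ in $\psi A(\rho)^F$. By
Steinberg's tensor product theorem, this is the coefficient of
$\chi(\ga)$ in
$$
\sum_{\ga'\in X^+}[L(\la')\otimes\nabla(\ga):L(\la+F\ga')]\,\ch L(\ga').
$$
For $\ga\in X^0$ the coefficient is $1$ if $\la'+\ga=\la+F\ga$, and
$0$ otherwise. So it suffices to show that $B(l)\ne0$ forces
$\ga\in X^0$.

If $B(l)\neq0$, then $L(\la')\otimes\nabla(\ga)$ has a composition
factor $L(\ka)$ with $\ka=\la+F\ga'$ and $\ga'\ge\ga$. From
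$\ka\le\la'+\ga$ we get
$$
(q-1)\langle\ga,\alpha_0^\vee\rangle
\le\langle\la'-\la,\alpha_0^\vee\rangle
\le\langle\si-\la,\alpha_0^\vee\rangle\le(q-1)(h-1).
$$
This settles case (a). In case (b) it shows that $\ka-\eta$ lies in
the same open alcove as $\ka$ for every weight $\eta$ of
$\nabla(\ga)$. By (P1)--(P3),
$$
\ch\big(\hQ(\ka)\otimes\nabla(\ga)^*\big)
=\sum_\eta\dim\nabla(\ga)_\eta\,\ch\hQ(\ka-\eta).
$$
This projective module maps onto $\hL(\la')$, so $\la'=\ka-\eta$ for
some $\eta$. Thus $\ka$ shares its alcove with a weight of $X_r$,
whence $\ka\in X_r$ and $\ga'\in X^0$. As $\ga\le\ga'$ is dominant,
$\ga=\ga'$.
\end{proof}


\section{The Steinberg module multiplicity for the classical groups}
\label{sec:St}

In this section we evaluate $\cH(f)$ for a large class of
$f\in\Z[X]^W$. All series are Laurent series in $t^{1/2}$.

\subsection{Some notations}

We write $y\bmod q$ for the residue of $y$ in $\{0,\ldots,q-1\}$, and
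$$
[m]=\frac{t^{-m}-t^{m}}{1-t^2}.
$$

\begin{defn}\label{def:adm}
Let $c\in\delta\Z$ with $c\ge0$. A number $y\in\delta\Z$ is
\emph{$c$-admissible} if
\begin{align*}
&-c(q-1)\le y\le q-2, && (y\bmod q)\ge c &&\text{for }GL_n(q);\\
&|y+\tfrac12|<(c+1)(q-1), && \dist(y+\tfrac12,q\Z)>c &&\text{for }GU_n(q);\\
&|y|\le(c+\delta)(q-1), && \dist(y,q\delta\Z)\ge c &&\text{otherwise}.
\end{align*}
We call $f\in\Z[X]^W$ \emph{admissible} if, for some $c$, all
coordinates of all weights of $f$ are $c$-admissible.
\end{defn}

For $c=0$ the second condition in each line is empty, so the
$0$-admissible numbers form an interval. For $i\ge1$ put
$$
\pi_i=
\begin{cases}
\dfrac{t^{q^i-1}}{1-t^{q^i-1}}
 &\text{for $GL_n(q)$, and for $GU_n(q)$ with $i$ even},\\[3mm]
\dfrac{1}{1-t^{q^i+1}}&\text{for $GU_n(q)$ with $i$ odd},\\[3mm]
\dfrac{t^{q^i-1}}{(1-t^{q^i-1})(1-t^{q^i+1})}&\text{otherwise}.
\end{cases}
$$
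In the last case $\pi_i=\sum_{m\ge1}t^{q^im}[m]$. Next we define a
series $\Theta(y)$ for $y\in\delta\Z$. In each line below, $l$ runs
over the elements of $\delta\Z$ with $a-l\in\Z$ which satisfy the
stated condition.
$$
\renewcommand{\arraystretch}{1.7}
\begin{array}{l|l|l|l}
G&a&\text{condition}&\Theta(y)\\ \hline
GL_n& ql+y& a\ge0&\sum t^{q^{n-1}a-l}\\
GU_n& -ql+y& (-1)^{n-1}(a+\frac12)>0&\sum t^{(-q)^{n-1}a-l}\\
Sp_{2n}& ql+y& l>0&\sum\sgn(a)\,t^{q^{n-1}|a|}\,[l]\\
Spin_{2n+1}& ql+y& l>0&\frac1{1-t}\sum\sgn(a)\,t^{q^{n-1}|a|}\,[l]\\
Spin_{2n}^\epsilon&\epsilon ql+y&\text{none}&
 \frac1{1-t^2}\sum t^{q^{n-1}|a|-\sgn(a)l}
\end{array}
$$
Each $\Theta(y)$ is a combination of at most four geometric
progressions. Finally, let $\bar q=-q$ for $GU_n(q)$, and let
$\bar q=q$ otherwise.

\subsection{The main summation formula}

We need an elementary identity, which is a variant of the formula for
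the determinant of a single-pair matrix in \cite{GK}.

\begin{lem}\label{lem:det}
Let $(k_{ij})$ be an $n\times n$ matrix with $k_{ij}=u_iv_j$ for all
$i\le j$. Then
$$
\det(k_{ij})=u_1v_n\prod_{i=1}^{n-1}(u_{i+1}v_i-k_{i+1,i}).
$$
\end{lem}

\begin{proof}
Take the factor $u_1$ out of the first row. Then, for each $i\ge2$,
subtract $u_i$ times the first row from row $i$. Row $i$ now vanishes
in the columns $j\ge i$. Expanding along the last column leaves a
triangular matrix with diagonal entries $k_{i+1,i}-u_{i+1}v_i$.
\end{proof}

\begin{thm}\label{thm:main}
If $f\in\Z[X]^W$ is admissible, then
\begin{equation}\label{eq:main}
\cH(f)=\pi_1\cdots\pi_{n-1}\sum_\nu f_\nu\,
t^{\nu_1+\bar q\nu_2+\cdots+\bar q^{\,n-2}\nu_{n-1}}\,\Theta(\nu_n).
\end{equation}
\end{thm}

\begin{proof}
Let $s(\beta)=\sum_d t^d\dim S^d(V)_\beta$ for $\beta\in X$, and put
$$
D(a,l)=\sum_{w\in W}\sgn(w)\,s(a-wl).
$$
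Proposition~\ref{prop:sum} gives
\begin{equation}\label{eq:D}
\cH(f)=\sum_\nu f_\nu\sum_{l\in\rho+X^+}D(Fl+\nu,l).
\end{equation}
Fix $c$ as in Definition~\ref{def:adm}, and fix a weight $\nu$ of
$f$. We evaluate the inner sum in three cases.

\smallskip
(1) \emph{The symplectic and orthogonal groups.} Put $a=Fl+\nu$. The
term $D(a,l)$ vanishes unless $a-l\in\Z^n$, which we now assume. As
$a,l\in X$, this is equivalent to $a_n-l_n\in\Z$. For $\beta\in\Z^n$
we have $s(\beta)=\prod_i\big(t^{|\beta_i|}/(1-t^2)\big)$, with an
extra factor $1/(1-t)$ if $\dim V$ is odd. Set
$$
K^\pm(x,b)=\frac{t^{|x-b|}\pm t^{|x+b|}}{1-t^2},\qquad
D^\pm=\det\big(K^\pm(a_i,l_j)\big).
$$
For $Sp_{2n}$, $Spin_{2n+1}$ and $Spin_{2n}^\epsilon$, the term
$D(a,l)$ equals $D^-$, $D^-/(1-t)$ and $\frac12(D^++D^-)$
respectively. The range of summation is $l_1>\cdots>l_{n-1}>|l_n|$,
with $l_n>0$ in the first two cases.

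Admissibility gives $|a_i|\ge c$ for all $i$. If $|l_i|\ge c+\delta$,
it also gives $|\nu_i|\le(q-1)|l_i|$. It follows that
\begin{equation}\label{eq:expand}
|a_i|\ge\max(c,|l_i|)\ \text{ for all }i,\qquad
a_i\ge l_i\ \text{ if } i<n \text{ and } l_i>c .
\end{equation}
For $|x|\ge|b|$ we have $K^\pm(x,b)=u^\pm(x)v^\pm(b)$, where
$$
u^-(x)=\sgn(x)t^{|x|},\quad v^-(b)=[b],\quad
u^+(x)=t^{|x|},\quad v^+(b)=\frac{t^{-b}+t^b}{1-t^2}.
$$
So Lemma~\ref{lem:det} applies to $D^\pm$. For $|x|<b$ one computes
\begin{align*}
u^-(x)v^-(b)-K^-(x,b)&=\sgn(x)\,[\,b-|x|\,],\\
u^+(x)v^+(b)-K^+(x,b)&=[\,b-|x|\,].
\end{align*}
Hence $D^\pm=0$ unless the integers $m_i=l_i-|a_{i+1}|$ are positive
for $1\le i<n$. If they are, then $a_1,\ldots,a_{n-1}>0$ by
\eqref{eq:expand}, and
$$
D^-=t^{a_1}\sgn(a_n)[l_n]\prod_{i<n}[m_i],\qquad
\frac{D^++D^-}2=\frac{t^{a_1-\sgn(a_n)l_n}}{1-t^2}\prod_{i<n}[m_i].
$$
In the second formula we used that $a_n=0$ forces $l_n=0$.

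Conversely, take any $l_n$ allowed in the definition of
$\Theta(\nu_n)$ and any positive integers $m_1,\ldots,m_{n-1}$.
Define $l_i=|a_{i+1}|+m_i$ and $a_i=ql_i+\nu_i$ for $i=n-1,\ldots,1$.
All the $l_i$ and $a_i$ are then congruent modulo $\Z$, and
$l_i>|l_{i+1}|$ by \eqref{eq:expand}. So $l\in\rho+X^+$, and we may
use $l_n,m_1,\ldots,m_{n-1}$ as independent summation variables. The
recursion gives
$$
a_1=q^{n-1}|a_n|+\sum_{i<n}\big(q^im_i+q^{i-1}\nu_i\big).
$$
Summing over $m_i$ produces $\pi_i$, and summing over $l_n$ produces
$\Theta(\nu_n)$.

\smallskip
(2) \emph{The general linear groups.} Here $a_i=ql_i+\nu_i$ and
$D(a,l)=\det(K(a_i,l_j))$, where $K(x,b)=t^{x-b}$ for $x\ge b$ and
$K(x,b)=0$ for $x<b$.

If $l_n<0$, then $a_n<l_n$ because $\nu_n\le q-2$, and the last row
is zero. If $l_n\ge0$ and some $a_i<0$, then row $i$ is zero. So we
may assume that all $a_i\ge0$. Admissibility shows that $a_i\ge0$
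implies $a_i\ge c$, and that $l_i\ge c$ implies $a_i\ge l_i$. Hence
$a_i\ge\max(c,l_i)$.

By Lemma~\ref{lem:det}, $D(a,l)=t^{\sum(a_i-l_i)}$ if all the
integers $m_i=l_i-a_{i+1}$ are positive, and $D(a,l)=0$ otherwise. As
in (1), any $l_n$ with $a_n\ge0$ and any positive integers $m_i$
arise from exactly one such $l$. Now
$$
\sum_i(a_i-l_i)=q^{n-1}a_n-l_n+\sum_{i<n}\big((q^i-1)m_i+q^{i-1}\nu_i\big),
$$
and summation gives \eqref{eq:main}.

\smallskip
(3) \emph{The unitary groups.} We first rewrite \eqref{eq:D}. Since
$f$ is symmetric, we may replace $Fl$ by $-ql$ at the cost of the
sign $(-1)^{\lfloor n/2\rfloor}$ of the reversal permutation. Since
$B$ is $W$-invariant, we may represent each orbit by an $l$ with
$|l_1|\ge\cdots\ge|l_n|$. Put $a_i=-ql_i+\nu_i$. Then
$D(a,l)=\det(K(a_i,l_j))$ with $K$ as in (2).

By admissibility, $|a_i+\frac12|>\max(c,|l_i|)$, and $a_i+\frac12$
has the sign opposite to $l_i$ whenever $|l_i|>c$. So
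Lemma~\ref{lem:det} applies with $v_j=t^{-l_j}$, and with
$u_i=t^{a_i}$ if $a_i\ge0$ and $u_i=0$ if $a_i<0$. Its $i$th factor
is
$$
\begin{cases}
\ \ t^{a_{i+1}-l_i}&\text{if }0\le a_{i+1}<l_i,\\
-t^{a_{i+1}-l_i}&\text{if }l_i\le a_{i+1}<0,\\
\ \ 0&\text{otherwise}.
\end{cases}
$$
If this factor is nonzero, then
$|l_i|>|a_{i+1}+\frac12|>\max(c,|l_{i+1}|)$, and so $a_i+\frac12$ and
$a_{i+1}+\frac12$ have opposite signs. Therefore $D(a,l)\neq0$
requires $a_i\ge0$ for odd $i$ and $a_i<0$ for even $i$. In that case
$D(a,l)=(-1)^{\lfloor n/2\rfloor}t^{\sum(a_i-l_i)}$, and the two
signs cancel.

The nonzero terms are thus parametrized by the $l_n$ with
$(-1)^{n-1}(a_n+\frac12)>0$ and by the integers $m_i$ defined by
$l_i=a_{i+1}+(-1)^im_i$. These range over $m_i\ge0$ for odd $i$ and
$m_i\ge1$ for even $i$. We have
$$
\sum_i(a_i-l_i)=(-q)^{n-1}a_n-l_n
+\sum_{i<n}\Big(\big(q^i-(-1)^i\big)m_i+(-q)^{i-1}\nu_i\Big),
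$$
and summation again gives \eqref{eq:main}.
\end{proof}

\subsection{The multiplicity of $\St$ in $\sym$ and in $\sym\otimes N$}

\begin{thm}\label{thm:St}
Put
$$
C_m(t)=\prod_{i=1}^m\frac{t^{q^i-1}}{(1-t^{q^i-1})(1-t^{q^i+1})}.
$$
The graded multiplicity $H_\St(t)$ of $\St$ in $\sym$ is as follows.

\smallskip
(1) For $GU_n(q)$ it is
$$
\frac{\prod_{1\le j\le n/2}t^{q^{2j}-1}}
{\prod_{i=1}^n\big(1-t^{q^i-(-1)^i}\big)} .
$$

(2) For $Sp_{2n}(q)$ it is $C_n(t)$.

\smallskip
(3) For $\Omega_{2n+1}(q)$ it is $C_n(t)/(1-t)$ if $q$ is even. If
$q$ is odd, it is
$$
C_{n-1}(t)\,\frac{t^{(q^n-1)/2}}
{(1-t^2)\big(1-t^{(q^n-1)/2}\big)\big(1-t^{(q^n+1)/2}\big)} .
$$

(4) For $\Omega^\epsilon_{2n}(q)$ it is
$$
C_{n-1}(t)\,\frac{1+z}{(1-t^2)(1-z)},\qquad
\text{where } z=t^{(q^n-\epsilon)/\gcd(2,q-1)} .
$$
\end{thm}

\begin{proof}
The element $f=1$ is admissible with $c=0$, so
$H_\St(t)=\pi_1\cdots\pi_{n-1}\Theta(0)$. In (1) and (2) we have
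$\Theta(0)=\pi_n$. In (3) and (4), the condition $a-l\in\Z$ allows
all $l\in\frac12\Z$ when $q$ is odd, and only $l\in\Z$ when $q$ is
even. The series $\Theta(0)$ is then
$$
\frac{\sum_{l>0}\big(t^{(q^n-1)l}-t^{(q^n+1)l}\big)}{(1-t)(1-t^2)}
\qquad\text{and}\qquad
\frac{\sum_l t^{(q^n-\epsilon)|l|}}{1-t^2}
$$
respectively, and these sum to the stated expressions.
\end{proof}

Let $y$ be a $0$-admissible integer. For the symplectic and
orthogonal groups, the sign of $a$ in the definition of $\Theta(y)$
does not depend on $y$ when $l\ne0$. With $z$ as in
Theorem~\ref{thm:St}(4), it follows that
\begin{equation}\label{eq:ratio}
\frac{\Theta(y)}{\Theta(0)}=
\begin{cases}
t^{q^{n-1}y}&\text{for $Sp_{2n}(q)$ and $Spin_{2n+1}(q)$},\\[1mm]
\dfrac{t^{q^{n-1}|y|}+z\,t^{-q^{n-1}|y|}}{1+z}
 &\text{for $Spin^\epsilon_{2n}(q)$}.
\end{cases}
\end{equation}
We regard characters as Laurent polynomials in
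$e^{\var_1},\ldots,e^{\var_n}$. Taking $f=\ch N^*=\ch N$ in
Theorem~\ref{thm:main}, we obtain the following.

\begin{cor}\label{cor:tensor}
Let $G$ be $Sp_{2n}(q)$ or $Spin_{2n+1}(q)$. Let $N$ be a
$\bG$-module whose weights $\nu$ lie in $\Z^n$ and satisfy
$|\nu_i|\le\delta(q-1)$. Then the graded multiplicity of $\St$ in
$\sym\otimes N$ is
$$
H_\St(t)\cdot(\ch N)(t,t^q,\ldots,t^{q^{n-1}}).
$$
In particular, for $Sp_{2n}(q)$ the bigraded multiplicity of $\St$ in
$\sym\otimes\wedg$ is
$C_n(t)\prod_{i=0}^{n-1}(1+st^{q^i})(1+st^{-q^i})$, where $s$ records
the exterior degree.
\end{cor}


\section{The composition multiplicity in $\sym$}\label{sec:comp}

\subsection{The simple modules around the Steinberg module}

Write $m_\mu=\sum_{\nu\in W\mu}e^\nu$ for the orbit sum of $\mu$.

\begin{thm}\label{thm:near}
Let $p$ be any prime. Let $\mu\in X^+$ satisfy
$\langle\mu,\alpha_0^\vee\rangle<q-1$, and suppose that the
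coordinates of $-\mu$ are $0$-admissible. Put $\la=\si-\mu$.

(1) The series $H_{L(\la)}(t)$ is given by \eqref{eq:main} with
$f=f_\la$.

(2) Suppose further that $\mu=\sum_{j=0}^{r-1}p^j\mu^j$, with
$\mu^j\in X^+$ and $\langle\mu^j,\alpha_0^\vee\rangle<p$. Then
$f_\la=\prod_jm_{-p^j\mu^j}$.
\end{thm}

\begin{proof}
The $0$-admissible numbers form an interval, which is symmetric about
$0$ for the symplectic and orthogonal groups. So $f_\la$ is
admissible by \eqref{eq:support}, and (1) follows from
Lemma~\ref{lem:PIM}(a) and Theorem~\ref{thm:main}.

For (2), it suffices by (P4) to show that $f_{\si-\mu}=m_{-\mu}$ when
$r=1$ and $\langle\mu,\alpha_0^\vee\rangle<p$. Let $-\eta$ be an
antidominant weight of $f_{\si-\mu}$. By \eqref{eq:support}, $\eta$
and $\mu$ are conjugate under $W\ltimes p\Z\Phi$, and both lie in the
closed alcove $0\le\langle\,\cdot\,,\alpha^\vee\rangle\le p$
($\alpha>0$). This alcove is a fundamental domain, so $\eta=\mu$.
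\end{proof}

For example, for $Sp_{2n}(q)$ and $\mu$ as in part (2), the theorem
and \eqref{eq:ratio} give
$$
H_{L((q-1)\rho-\mu)}(t)=C_n(t)\prod_{j=0}^{r-1}
m_{p^j\mu^j}(t,t^q,\ldots,t^{q^{n-1}}).
$$
For $GL_n(q)$, the case $\mu=\mu^0$ and $p>n$ is the general
multiplicity formula of \cite{WW2}.

\subsection{The generic simple modules}

\begin{defn}\label{def:generic}
A weight $\la\in X_r$ is \emph{generic} if
$$
\dist(\langle\la+\rho,\alpha^\vee\rangle,p\Z)>h\quad(\alpha\in\Phi),
\qquad
\dist(\la_i-\si_i,\,p\delta\Z)>n\quad(1\le i\le n).
$$
Here $\la$ is normalized modulo $(F-1)X^0$ by $0\le\la_n\le q-2$ for
$GL_n(q)$, and by $0\le\la_n-\si_n\le q$ for $GU_n(q)$.
\end{defn}

Each condition excludes a bounded number of values of a nonzero
linear form modulo $p$. So the simple $G$-modules whose highest
weight is not generic make up a proportion $O(1/p)$, with a constant
depending only on $n$.

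\begin{thm}\label{thm:generic}
If $\la$ is generic, then
$$
H_{L(\la)}(t)=\pi_1\cdots\pi_{n-1}\sum_{\nu\in X}
[\hZ(\si+\nu):\hL(\la)]\;
t^{\nu_1+\bar q\nu_2+\cdots+\bar q^{\,n-2}\nu_{n-1}}\,\Theta(\nu_n).
$$
\end{thm}

\begin{proof}
By Lemma~\ref{lem:PIM}(b) and Theorem~\ref{thm:main}, it is enough to
check that every coordinate $y$ of a weight of $f_\la$ is
$n$-admissible. The second part of \eqref{eq:support} gives
$\dist(y,p\delta\Z)>n$, which implies the second condition in
Definition~\ref{def:adm}. The first part gives
$-(n-1)(q-1)\le y\le\la_n-\si_n$ when $\bG=GL_n$, and $|y|\le n(q-1)$
otherwise. This implies the first condition.
\end{proof}

The coefficients in Theorem~\ref{thm:generic} are decomposition
numbers for the Frobenius kernel. They are not elementary in general,
but they can be expressed by $p$-Kazhdan--Lusztig polynomials
\cite{RW}.


\section{The first occurrence in $\sym$}\label{sec:first}

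From now on $G=GL_n(q)$. Let $d(\la)$ be the least $d$ such that
$L(\la)$ is a composition factor of $S^d(V)$.

\subsection{A formula without signs}

If $y=b+qk$ with $0\le b<q$, then
$\Theta(y)=t^{q^{n-1}b+k}/(1-t^{q^n-1})$. As $f$ is symmetric, we may
reverse the order of $\nu_1,\ldots,\nu_{n-1}$ in \eqref{eq:main}. For
admissible $f$ this gives
\begin{equation}\label{eq:GL}
\cH(f)=\frac{t^{\,\sum_{i<n}(q^i-1)}}{\prod_{i=1}^n(1-t^{q^i-1})}
\sum_\nu f_\nu\,t^{E(\nu)},
\end{equation}
where
$$
E(\nu)=\frac1q\Big(\sum_{i=1}^nq^{n-i}\nu_i+(q^n-1)(\nu_n\bmod q)\Big).
$$
For generic $\la$ we must therefore minimize $E$ on the weights of
$f_\la$.

\subsection{Two lemmas on baby Verma modules}

In this subsection $\hZ$ and $\hL$ refer to $\bG_1T$. For
$\ka\in\Z^n$ put
$$
c_i(\ka)=(\ka_i+n-i)\bmod p,\qquad
M_i(\ka)=\min\big(c_i(\ka),\ldots,c_n(\ka)\big),
$$
and put $s_i(\ka)=\ka_1+\cdots+\ka_i$, with $s_0=0$. Let
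$\alpha_i=\var_i-\var_{i+1}$.

\begin{lem}\label{lem:lower}
If $[\hZ(\eta):\hL(\ka)]\ne0$, then
\begin{equation}\label{eq:ineq}
s_i(\eta-\ka)+c_n(\eta)\ge M_{i+1}(\ka)\qquad(0\le i\le n-1).
\end{equation}
\end{lem}

\begin{proof}
By (P2), $\eta$ is reached from $\ka$ by a sequence of steps of the
following form. A step adds $k(\var_x-\var_y)$, where $x<y$, $k>0$
and $k\equiv c_y-c_x\pmod p$. It interchanges the residues $c_x$ and
$c_y$.

We claim that no step decreases $s_i+M_{i+1}$. Both terms are
unchanged unless $x\le i<y$. In that case $s_i$ grows by $k$, and the
new value of $M_{i+1}$ is at least $\min(M_{i+1},c_x)$. If
$c_x<M_{i+1}$, then $k\ge c_y-c_x\ge M_{i+1}-c_x$. This proves the
claim. The lemma follows, since $c_n(\eta)\ge M_{i+1}(\eta)$.
\end{proof}

The weight
$$
\ka^+=\ka+\sum_{i=1}^{n-1}\big(M_{i+1}(\ka)-M_1(\ka)\big)\alpha_i
$$
has $c_n(\ka^+)=M_1(\ka)$. So $\eta=\ka^+$ gives equality in
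\eqref{eq:ineq} for every $i$. We show that this extreme case occurs.

\begin{lem}\label{lem:upper}
If $c_1(\ka),\ldots,c_n(\ka)$ are distinct, then
$[\hZ(\ka^+):\hL(\ka)]\ne0$.
\end{lem}

\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. Write
$M_i=M_i(\ka)$, let $j\ge2$ be the index with $c_j(\ka)=M_2$, and put
$$
\ka'=\ka+(M_2-M_1)(\var_1-\var_j).
$$
If $M_1=M_2$, then $\ka'=\ka$. Otherwise $c_1(\ka)=M_1$, and passing
to $\ka'$ interchanges $c_1$ and $c_j$. In both cases $M_i(\ka')=M_1$
for $2\le i\le j$, and $M_i(\ka')=M_i$ for $i>j$. Since $M_i=M_2$ for
$2\le i\le j$, we get
\begin{equation}\label{eq:rec}
\ka^+=\big(\ka'_1,\ (\ka'_2,\ldots,\ka'_n)^+\big).
\end{equation}

Let $\hZ_J(\eta)$ and $\hL_J(\eta)$ be the baby Verma module and the
simple module for the Levi subgroup $GL_1\times GL_{n-1}$. Parabolic
induction to $\bG_1T$ is exact and takes $\hZ_J(\eta)$ to
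$\hZ(\eta)$. Let $Y(\eta)$ be the module induced from $\hL_J(\eta)$;
it has highest weight $\eta$. Then
\begin{equation}\label{eq:Y}
\ch\hZ(\eta)=\sum_{\eta'}[\hZ_J(\eta):\hL_J(\eta')]\,\ch Y(\eta'),
\end{equation}
and each $\eta'$ which occurs has $\eta'\uparrow\eta$ and
$\eta'_1=\eta_1$. By \eqref{eq:rec} and the induction hypothesis,
$Y(\ka')$ occurs in \eqref{eq:Y} for $\eta=\ka^+$. It remains to show
that $[Y(\ka'):\hL(\ka)]\ne0$. This is clear if $\ka'=\ka$.

Suppose that $\ka'\ne\ka$. Along the segment from $\ka+\rho$ to
$\ka'+\rho$, the coordinates $1$ and $j$ stay in $[M_1,M_2]$ modulo
$p$, while all other residues exceed $M_2$. So the segment crosses
exactly one wall, and $\ka'$ is the reflection of $\ka$ in an upper
wall of its alcove. By (P3), $\hL(\ka)$ occurs in $\hZ(\ka')$. By
\eqref{eq:Y} and (P2), it then occurs in some $Y(\eta')$ with
$\ka\uparrow\eta'\uparrow\ka'$ and $\eta'_1=\ka'_1\neq\ka_1$. Nothing
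lies strictly between two adjacent alcoves in the order $\uparrow$
\cite[II.6.6]{J2}. Hence $\eta'=\ka'$.
\end{proof}

\subsection{The first occurrence formula}

Let $\la\in X_r$ with $0\le\la_n\le q-2$. Write
$\la=\la'+p^{r-1}\la''$, where $\la'_n$ and all $\la'_i-\la'_{i+1}$
lie in $[0,p^{r-1}-1]$. Then $\la''\in X_1$ and $0\le\la''_n\le p-1$.
Put
$$
x=\la'-(p^{r-1}-1)\rho,\qquad y=\la''-(p-1)\rho .
$$
For $q=p$ we have $x=0$ and $\la''=\la$.

\begin{thm}\label{thm:first}
Let $\la$ be generic, and suppose that $c_1(\la''),\ldots,c_n(\la'')$
are distinct and at least $n-1$. Then
$$
d(\la)=\sum_{i=1}^{n-1}(q^i-1)+\sum_{i=1}^nq^{n-i}
\Big(x_i+\frac{y_i+(q-1)M_i(\la'')}{p}\Big).
$$
\end{thm}

For $q=p$ the second hypothesis follows from the first, and the
formula is \eqref{eq:intro}. For every $q$, the two hypotheses
exclude only a proportion $O(1/p)$ of the simple modules.

\begin{proof}
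By Theorem~\ref{thm:generic} and \eqref{eq:GL},
$d(\la)=\sum_{i<n}(q^i-1)+\min E(\nu)$, where $\nu$ runs over the
weights of $f_\la$. By (P4) these are the sums
$\nu=\nu'+p^{r-1}\nu''$. Here $\nu'$ runs over the weights of
$f_{\la'}$, formed for $\bG_{r-1}$, with $\nu'=0$ if $r=1$.
Independently, $\nu''$ runs over the weights of $f_{\la''}$, formed
for $\bG_1$.

By \eqref{eq:support}, the residue $b=\nu''_n\bmod p$ is one of the
$c_i(\la'')$, and
$$
-(n-1)(p^{r-1}-1)\le\nu'_n\le p^{r-1}-1 .
$$
Hence $\nu_n\bmod q=\nu'_n+p^{r-1}b$. This gives
$E(\nu)=E'(\nu')+E''(\nu'')/p$, where
$$
E'(\nu')=q^{n-1}\nu'_n+\sum_{i<n}q^{n-1-i}\nu'_i,\qquad
E''(\nu'')=\sum_{i=1}^nq^{n-i}\nu''_i+(q^n-1)b .
$$

The weights $\nu'$ lie in the convex hull of $Wx$ and include $Wx$.
Since $x_1\le\cdots\le x_n$, the linear form $E'$ has minimum
$\sum_iq^{n-i}x_i$.

Put $\eta=(p-1)\rho+\nu''$, so that $b=c_n(\eta)$ and
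$\nu''-y=\eta-\la''$. Summation by parts gives
$$
E''(\nu'')=\sum_{i=1}^nq^{n-i}y_i
+(q-1)\sum_{i=0}^{n-1}q^{n-1-i}\big(s_i(\eta-\la'')+c_n(\eta)\big).
$$
By Lemma~\ref{lem:lower}, this is at least
$\sum_iq^{n-i}\big(y_i+(q-1)M_i(\la'')\big)$. By
Lemma~\ref{lem:upper}, the bound is attained at $\eta=(\la'')^+$.
\end{proof}

\begin{rem}
Let $q=p$ and $n=3$, and let $\la$ be generic with $\la_1+2<p$. Then
$M_1=M_2=M_3=\la_3$, and
$$
d(\la)=(\la_3-1)p^2+(\la_1+2)p+(\la_2-1).
$$
For $p=17$ and $\la=(10,7,4)$ this is $1077$. The first occurrence as
a submodule is in degree $\la_1+\la_2p+\la_3p^2=1285$ by \cite{MT}.
\end{rem}

For odd $p$ we have $H^*((\Z/p)^n;\F)\cong\sym\otimes\wedg$, with the
symmetric generators in degree $2$ and the exterior generators in
degree $1$. A primitive idempotent of $\F_pGL_n(p)$ belonging to
$L(\la)$ splits off a stable summand of $B(\Z/p)^n$
(cf.\ \cite{HK}). The next result gives the dimension of its bottom
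cell.

\begin{cor}
Let $q=p$ and let $\la$ be generic. Then $L(\la)$ first occurs as a
composition factor of $H^*((\Z/p)^n;\F)$ in degree
$$
2d(\la)+n-2\,\frac{p^n-1}{p-1}.
$$
\end{cor}

\begin{proof}
The graded multiplicity of $L(\la)$ in $\sym\otimes\wedge^m(V)$ is
$\cH(f_\la\ch\wedge^m(V)^*)$. The weights involved are
$\nu-\sum_{i\in I}\var_i$, with $\nu$ a weight of $f_\la$ and
$|I|=m$. Their coordinates are still $n$-admissible. As
$\nu_n\bmod p>0$, subtracting $\var_i$ lowers $E$ by $p^{n-1-i}$ if
$i<n$, and by $p^{n-1}$ if $i=n$. By \eqref{eq:GL}, the bigraded
multiplicity is $H_{L(\la)}(t)\prod_{i=0}^{n-1}(1+st^{-p^i})$. Now
set $t=s^2$ and take the lowest term.
\end{proof}

\subsection{Some open problems}

The condition on the residues cannot simply be dropped. For $\la=0$
and $n\ge3$, the right side of \eqref{eq:intro} is negative. When
$f_\la$ is not admissible, further determinants survive in
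\eqref{eq:D}, with both signs.

\begin{question}
Is there a formula for $d(\la)$, valid for all $\la$, which does not
involve decomposition numbers?
\end{question}

For the other classical groups, Theorem~\ref{thm:generic} reduces the
generic first occurrence problem to a problem about the weights of
$f_\la$. For the symplectic and odd orthogonal groups, the signs in
$\Theta$ may cause cancellation.

\begin{question}
What are the analogues of Theorem~\ref{thm:first} for the unitary,
symplectic and orthogonal groups?
\end{question}

\begin{thebibliography}{WW2}

\bibitem[Ba]{Ba} J.~Ballard,
{\em Projective modules for finite Chevalley groups},
Trans. Amer. Math. Soc. {\bf 245} (1978), 221--249.

\bibitem[BNP]{BNP} C.~Bendel, D.~Nakano and C.~Pillen,
{\em On the vanishing ranges for the cohomology of finite groups of
Lie type}, Int. Math. Res. Not. (2012), 2817--2866.

\bibitem[CK]{CK} D.~Carlisle and N.~Kuhn,
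{\em Subalgebras of the Steenrod algebra and the action of matrices
on truncated polynomial algebras}, J. Algebra {\bf 121} (1989),
370--387.

\bibitem[CW]{CW} D.~Carlisle and G.~Walker,
{\em Poincar\'e series for the occurrence of certain modular
representations of $GL(n,p)$ in the symmetric algebra},
Proc. Roy. Soc. Edinburgh Sect. A {\bf 113} (1989), 27--41.

\bibitem[Ca]{Ca} R.~Carter,
{\em Finite groups of Lie type: conjugacy classes and complex
characters}, Wiley, 1985.

\bibitem[Ch]{Ch} L.~Chastkofsky,
{\em Projective characters for finite Chevalley groups},
J. Algebra {\bf 69} (1981), 347--357.

\bibitem[DL]{DL} P.~Deligne and G.~Lusztig,
{\em Representations of reductive groups over finite fields},
Ann. of Math. {\bf 103} (1976), 103--161.

\bibitem[DW]{DW} S.~Doty and G.~Walker,
{\em The composition factors of $\F_p[x_1,x_2,x_3]$ as a
$GL(3,p)$-module}, J. Algebra {\bf 147} (1992), 411--441.

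\bibitem[FS]{FS} V.~Franjou and L.~Schwartz,
{\em Reduced unstable $A$-modules and the modular representation
theory of the symmetric groups},
Ann. Sci. \'Ecole Norm. Sup. {\bf 23} (1990), 593--624.

\bibitem[GK]{GK} F.~Gantmacher and M.~Krein,
{\em Oscillation matrices and kernels and small vibrations of
mechanical systems}, AMS Chelsea, 2002.

\bibitem[Gl]{Gl} D.~Glover,
{\em A study of certain modular representations},
J. Algebra {\bf 51} (1978), 425--475.

\bibitem[HK]{HK} J.~Harris and N.~Kuhn,
{\em Stable decompositions of classifying spaces of finite abelian
$p$-groups}, Math. Proc. Cambridge Philos. Soc. {\bf 103} (1988),
427--449.

\bibitem[Hu]{Hu} J.~Humphreys,
{\em Modular representations of finite groups of Lie type},
London Math. Soc. Lecture Note Ser. {\bf 326}, Cambridge University
Press, 2006.

\bibitem[J1]{J1} J.~C.~Jantzen,
{\em Zur Reduktion modulo $p$ der Charaktere von Deligne und
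Lusztig}, J. Algebra {\bf 70} (1981), 452--474.

\bibitem[J2]{J2} J.~C.~Jantzen,
{\em Representations of algebraic groups}, second edition,
Amer. Math. Soc., 2003.

\bibitem[KM]{KM} N.~Kuhn and S.~Mitchell,
{\em The multiplicity of the Steinberg representation of $GL_n\F_q$
in the symmetric algebra}, Proc. Amer. Math. Soc. {\bf 96} (1986),
1--6.

\bibitem[MT]{MT} P.~A.~Minh and T.~T.~Tri,
{\em The first occurrence for the irreducible modules of general
linear groups in the polynomial algebra},
Proc. Amer. Math. Soc. {\bf 128} (2000), 401--405.

\bibitem[MW]{MW} P.~A.~Minh and G.~Walker,
{\em Linking first occurrence polynomials over $\F_p$ by Steenrod
operations}, Algebr. Geom. Topol. {\bf 2} (2002), 563--590.

\bibitem[Mi]{Mi} S.~Mitchell,
{\em Finite complexes with $A(n)$-free cohomology},
Topology {\bf 24} (1985), 227--248.

\bibitem[MP]{MP} S.~Mitchell and S.~Priddy,
{\em Stable splittings derived from the Steinberg module},
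Topology {\bf 22} (1983), 285--298.

\bibitem[RW]{RW} S.~Riche and G.~Williamson,
{\em A simple character formula},
Ann. H. Lebesgue {\bf 4} (2021), 503--535.

\bibitem[WW1]{WW1} J.~Wan and W.~Wang,
{\em Twisted Dickson--Mui invariants and the Steinberg module
multiplicity}, arXiv:1009.0414.

\bibitem[WW2]{WW2} J.~Wan and W.~Wang,
{\em The $GL_n(q)$-module structure of the symmetric algebra around
the Steinberg module}, arXiv:1012.0406.

\end{thebibliography}

\end{document}
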